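\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Uniqueness of everywhere convergent orthonormal spline series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the uniqueness theorems of Cantor and de la Vall\'ee Poussin for Ciesielski systems of every order, with no growth condition on the coefficients. They extend to strongly regular quasi-dyadic knots and to multiple series, but for irregular knots they fail in every order.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we show that a series with respect to a Ciesielski system of any order is trivial if it converges to zero everywhere. More generally, if it converges everywhere to a finite integrable function, then it is the Fourier series of that function. For trigonometric series, these are the theorems of Cantor and de la Vall\'ee Poussin \cite[Chapter IX]{Zygmund}.

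To describe the earlier results, we need some terminology. Let $D_0=\{0,1\}$, and let $D_{j+1}$ arise from $D_j$ by adding one point in the interior of each interval of $D_j$. Put $t_0=0$, $t_1=1$, and let $t_{2^j+1}<\dots<t_{2^{j+1}}$ be the points of $D_{j+1}\setminus D_j$. If the set $\cT$ of all these knots is dense in $[0,1]$, the sequence $(t_n)$ is called \emph{quasi-dyadic}. It is \emph{strongly regular} if there is $\gamma\geq1$ such that, in every $D_j$, the lengths of two neighbouring intervals have ratio at most $\gamma$ (cf.\ \cite{GKamont}).

Fix $k\geq2$, put $\Delta_n=\{t_0,\dots,t_n\}$ and
\[
 \cS_n=\{s\in C^{k-2}[0,1]: s \text{ is a polynomial of degree} <k \text{ on each interval of }\Delta_n\}.
\]
Let $f_{-k+2},\dots,f_1$ be the orthonormal polynomials in $\cS_1$. For $n\geq2$, let $f_n\in\cS_n$ be orthogonal to $\cS_{n-1}$ with $\|f_n\|_2=1$. Then $(f_n)$ is the \emph{orthonormal spline system of order $k$}. Dyadic knots give the \emph{Ciesielski system} \cite{CD}, which for $k=2$ is the \emph{Franklin system}. We study series with arbitrary real coefficients and their partial sums,
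\begin{equation}\label{eq:series}
 \sum_{m\geq -k+2}a_mf_m,\qquad g_n=\sum_{m\leq n}a_mf_m .
\end{equation}
For dyadic knots, the following is known.
\begin{enumerate}[(i)]
\item For $k=2$, the theorems of Cantor and de la Vall\'ee Poussin hold.
\item For $k=2$, they also hold for multiple series converging over rectangles, even with certain exceptional sets.
\item For $k=2$, there is a non-trivial series for which a subsequence of $(g_n)$ converges to zero everywhere.
\item Let $k$ be arbitrary, $a_n=o(\sqrt n)$ and $\sup_i n_{i+1}/n_i<\infty$. If $g_{n_i}$ converges in measure to a bounded function $f$ and $\sup_i|g_{n_i}(x)|<\infty$ outside a countable set, then \eqref{eq:series} is the Fourier series of $f$.
\end{enumerate}
Statement (i) is due to Gevorkyan \cite{G2016,G2018}, who had posed the problem in 2004 (see \cite{Wronicz}). Statement (ii) is proved in \cite{GA}, (iii) in \cite{Wronicz}, and (iv) by Gevorkyan and Keryan \cite{GKeryan}. Uniqueness theorems for $k=2$ and more general knots are given in \cite{G2024}.

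For $k\geq3$, Cantor's theorem itself has to our knowledge remained open. The growth condition in (iv) is not a formality. It excludes the expansions of Dirac masses and their derivatives, whose partial sums tend to zero at all points but one. We remove this condition, and also the boundedness of $f$, when the full sequence of partial sums is used. By (iii), one cannot then pass to arbitrary subsequences. Let $h_n(x)$ be the length of the longest interval of $\Delta_n$ containing $x$.

\begin{thm}\label{thm:main}
Let $k\geq2$ and let $(t_n)$ be a strongly regular quasi-dyadic sequence. Suppose that $g_n$ converges in measure to $f\in L^1[0,1]$ and that, for some countable set $Z\subset[0,1]$,
\begin{equation}\label{eq:hyp}
 \sup_n|g_n(x)|<\infty\quad(x\notin Z),\qquad\quad \lim_{n\to\infty}h_n(x)g_n(x)=0\quad(x\in Z).
\end{equation}
Then $a_n=\langle f,f_n\rangle$ for all $n$. In particular, this holds whenever \eqref{eq:series} converges at every point to a finite integrable function $f$.
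\end{thm}

The condition on $Z$ is sharp. By the kernel estimate \eqref{eq:kernel} below, every Fourier series satisfies it at every point, and the series $\sum f_n(x_0)f_n$ shows that it cannot be weakened to $h_n(x)g_n(x)=O(1)$.

\begin{cor}\label{cor:multi}
Consider a series with respect to the tensor product of $d$ systems as in Theorem \ref{thm:main}, with rectangular partial sums $g_{\mathbf n}$. Suppose that, as $\min\mathbf n\to\infty$, we have $\limsup|g_{\mathbf n}|<\infty$ at every point of $[0,1]^d$ and $g_{\mathbf n}\to f\in L^1([0,1]^d)$ almost everywhere. Then the series is the Fourier series of $f$.
\end{cor}

Many properties of orthonormal spline systems hold for arbitrary knots, among them almost everywhere convergence of Fourier series \cite{PS} and unconditionality in $L^p$, $1<p<\infty$ \cite{P2014}. Uniqueness does not, even for $k=2$.

\begin{thm}\label{thm:counter}
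There is a quasi-dyadic sequence such that, for every $k\geq2$, the series $\sum_n f_n'(1/2)f_n(x)$ is non-trivial and converges to zero at every $x\in[0,1]$.
\end{thm}

The article is arranged as follows. Section \ref{sec:prel} collects facts about B-splines and introduces the Riemann function of a series. Section \ref{sec:cluster} treats series whose singularities are confined locally to one short interval. In Section \ref{sec:general}, we reduce Theorem \ref{thm:main} to this situation and deduce Corollary \ref{cor:multi}. Section \ref{sec:irregular} contains the proof of Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prel}

For standard facts on splines we refer to \cite[Chapter 5]{DL} and \cite[Chapter 4]{Schumaker}. Until Section \ref{sec:irregular}, the knots are strongly regular. Hence the two parts of an interval $I$ of $D_j$ in $D_{j+1}$ have lengths between $|I|/(1+\gamma)$ and $\gamma|I|/(1+\gamma)$. Neighbouring intervals of $\Delta_n$ have length ratio at most $\gamma(1+\gamma)$.

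A \emph{window} of $\Delta_n$ is a union of consecutive closed intervals of $\Delta_n$. It is \emph{inner} if at least $k$ intervals of $\Delta_n$ separate it from each of $0$ and $1$. In statements about a window, $h$ is the length of one of its intervals. The constants implied by $\lesssim$, $\gtrsim$, $\simeq$ and $O(\cdot)$ depend only on $k$, $\gamma$ and the number of intervals in the window. In all quantitative applications, this number is bounded in terms of $k$ and $\gamma$. We freely use the inequalities of Markov and Remez and the equivalence of norms for polynomials of bounded degree.

\subsection{B-splines and the Dirichlet kernel}
Let $(\tau_i)$ be the increasing arrangement of $\Delta_n$, with $0$ and $1$ repeated $k$ times. Let $(N_i)_{i\geq0}$ be the B-spline basis of $\cS_n$, so that $\supp N_i=[\tau_i,\tau_{i+k}]$ and $\sum N_i=1$. We call $M_i=N_i/\int N_i$ a \emph{normalized} B-spline. It is a convex combination of normalized B-splines of any finer partition, all supported in $\supp M_i$. If $s=\sum c_iN_i$ and $J\subset\supp N_i$ is an interval of $\Delta_n$, then
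\begin{equation}\label{eq:stab}
 |c_i|\leq C_k\big(|\supp N_i|/|J|\big)^{k-1}\|s\|_{L^\infty(J)} .
\end{equation}
A spline of order $r$ with $\kappa$ simple knots in the interior of a closed interval has at most $\kappa+r-1$ sign changes there. If $r\geq2$ and it vanishes on no subinterval, it also has at most $\kappa+r-1$ zeros.

The Gram matrix $(\langle N_i,N_l\rangle)$ is positive definite and totally positive (see \cite{Karlin} or \cite[Section 2.1]{KP}). Hence its inverse $(A_{il})$ satisfies
\begin{equation}\label{eq:checker}
 (-1)^{i+l}A_{il}\geq0,\qquad A_{ii}\geq\|N_i\|_2^{-2}.
\end{equation}
Let $K_n(x,y)=\sum_{m\leq n}f_m(x)f_m(y)=\sum A_{il}N_i(x)N_l(y)$. Using Shadrin's theorem \cite{Shadrin}, it is proved in \cite[Lemma 2.1]{PS} that for arbitrary knots
\begin{equation}\label{eq:kernel}
 |K_n(x,y)|\leq \frac{C_k\,q^{|i-l|}}{|\operatorname{conv}(J_i\cup J_l)|},\qquad x\in J_i,\ y\in J_l .
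\end{equation}
Here $J_i$ is the $i$th interval of $\Delta_n$, and $q<1$ depends only on $k$. For strongly regular knots we also have
\begin{equation}\label{eq:diag}
 K_n(x,x)\geq\max_i N_i(x)^2/\|N_i\|_2^2\gtrsim 1/h_n(x).
\end{equation}

\subsection{The Riemann function of a series}
The series \eqref{eq:series} defines a linear functional on $\cS=\bigcup_n\cS_n$ by $\Lambda(s)=\langle g_n,s\rangle$ for $s\in\cS_n$. As in \cite{G2016,G2018}, we control the series through the values of $\Lambda$ on normalized B-splines. Put
\[
 Vu(y)=\int_0^y\frac{(y-v)^{k-1}}{(k-1)!}\,u(v)\dif v,\qquad G_n=Vg_n,\qquad
 F(t)=\frac{\Lambda\big((t-\cdot)_+^{k-1}\big)}{(k-1)!}\quad(t\in\cT).
\]
Then $G_n$ is a spline of order $2k$ with knots $\Delta_n$, and $G_n=F$ on $\Delta_n$. For B-splines with simple knots,
\begin{equation}\label{eq:peano}
 \Lambda(M_i)=k!\,[\tau_i,\dots,\tau_{i+k}]F .
\end{equation}

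Let $n'<n$, and let $w\in\cS_n$ be orthogonal to $\cS_{n'}$. Then $Vw$ vanishes on $\Delta_{n'}$. So, on a window $\Omega$ of $\Delta_n$ containing at least $k$ points of $\Delta_{n'}$,
\begin{equation}\label{eq:Vw}
 \|Vw\|_{L^\infty(\Omega)}\lesssim h^k\|w\|_{L^\infty(\Omega)}\lesssim h^{k-1/2}\|w\|_2 .
\end{equation}
Let $\omega_m$ be the jump of $w^{(k-1)}$ at $t_m$. The function $w-\sum_{n'<m\leq n}\omega_m(\cdot-t_m)_+^{k-1}/(k-1)!$ belongs to $\cS_{n'}$. Its inner product with $w$ is therefore zero, which gives
\begin{equation}\label{eq:energy}
 \|w\|_2^2=(-1)^k\sum_{n'<m\leq n}\omega_m\,Vw(t_m).
\end{equation}

For an open set $O\subset(0,1)$ and $f\in L^1$, we say that \emph{$\Lambda=f$ on $O$} if $\Lambda(s)=\langle f,s\rangle$ for all $s\in\cS$ with $\supp s\subset O$. Expanding $s$ into B-splines of a fine partition shows that this property is preserved under unions of open sets. If $O$ is an interval, then by \eqref{eq:peano} it holds if and only if
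\begin{equation}\label{eq:gap}
 F-Vf\ \text{ agrees on }\cT\cap O\text{ with a polynomial of degree}<k .
\end{equation}
On any interval $\Omega$, the function $Vf$ differs from its Taylor polynomial of degree $k-1$ at a point of $\Omega$ by at most $|\Omega|^{k-1}\int_\Omega|f|$.

\section{Isolated clusters}\label{sec:cluster}

For $x\in(0,1)$, let $I_j(x)=[l,r]$ be the interval of $D_j$ with $l\leq x<r$. Let $\Omega_j(x)$ be the union of $I_j(x)$ and the $4k^2+2$ nearest intervals of $D_j$ on each side. This section is devoted to the following estimate.

\begin{thm}\label{thm:cluster}
There are $\varepsilon>0$ and $L\in\mathbb N$, depending only on $k$ and $\gamma$, with the following property. Let $x=x_-\leq x_+$ and $j$ be such that $\Omega=\Omega_j(x)$ is an inner window and $x_+-x_-\leq\varepsilon h$, where $h=|I_j(x)|$. Suppose that $|g_n(x_\pm)|\leq B$ for $2^j\leq n\leq2^{j+L}$, and that there are polynomials $p_\pm$ of degree $<k$ with
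\[
 |F-p_-|\leq Bh^k\ \text{ on }\cT\cap\Omega\cap[0,x_-),\qquad
 |F-p_+|\leq Bh^k\ \text{ on }\cT\cap\Omega\cap(x_+,1].
\]
Then $|p_+-p_-|\lesssim Bh^k$ on $\Omega$, and $|F-p_-|\lesssim Bh^k$ on $D_j\cap\Omega$.
\end{thm}

Nothing is assumed about the series outside $\Omega$. The hypothesis bounds the products $a_mf_m(x)$, and the difficulty is that $f_m(x)$ may be small. In Section \ref{sub:fn}, we study the size and the zeros of $f_m$. In Section \ref{sub:runs}, we use this to find many consecutive indices for which $f_m(x)$ is not small. Theorem \ref{thm:cluster} is proved in Section \ref{sub:proof}.

\subsection{Size and zeros of the functions $f_m$}\label{sub:fn}

\begin{lem}\label{lem:onesided}
Let $\Omega=[a,b]$ be a window of $\Delta_n$. Suppose that $w\in\cS_n$ is orthogonal to all B-splines of $\cS_n$ supported in $[0,b]$, or to all those supported in $[a,1]$. Then $\|w\|_{L^\infty(\Omega)}\lesssim\|w\|_{L^\infty(J)}$ for every interval $J\subset\Omega$ of $\Delta_n$.
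\end{lem}

\begin{proof}
By symmetry, consider the first case. Write $w=\sum c_iN_i$, $J=[\tau_p,\tau_{p+1}]$ and $\mu=\|w\|_{L^\infty(J)}$. By \eqref{eq:stab}, $|c_i|\lesssim\mu$ for $p-k<i\leq p$. The spline $v=\sum_{i\leq p-k}c_iN_i$ is supported in $[0,\tau_p]$, and $\langle w,v\rangle=0$. Hence
\[
 \|v\|_2^2=-\Big\langle v,\sum_{p-k<i<p}c_iN_i\Big\rangle\lesssim h^{1/2}\mu\,\|v\|_2 .
\]
Applying \eqref{eq:stab} to $v$, we get $|c_i|\lesssim\mu$ for all $i\leq p$ whose B-splines lie within $2k$ intervals of $\Omega$.

Now let $l>p$ and $\tau_{l+1}\leq b$. The equation $\langle w,N_{l-k+1}\rangle=0$ expresses $c_l$ through the $2k-2$ preceding coefficients. Its entries are $O(h)$, and the entry of $c_l$ is $\langle N_l,N_{l-k+1}\rangle\gtrsim h$. So $|c_l|\lesssim\mu$ by induction on $l$.
\end{proof}

The next proof uses the absence of cancellation in the B-spline coefficients of $f_m$, which is also exploited in \cite{P2014}.

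\begin{lem}\label{lem:size}
Let $t_m$ lie in an inner window $\Omega$ of $\Delta_m$. Then $\|f_m\|_{L^\infty(J)}\simeq h^{-1/2}$ for every interval $J\subset\Omega$ of $\Delta_m$. Moreover, $f_m$ vanishes on no subinterval of $[0,1]$.
\end{lem}

\begin{proof}
The upper bound follows from $\|f_m\|_2=1$. Let $t_m=\tau_p$, $f_m=\sum c_iN_i$ and $b_i=\langle f_m,N_i\rangle$. Unless $p-k\leq i\leq p$, we have $N_i\in\cS_{m-1}$ and so $b_i=0$. Since $Vf_m$ vanishes on $\Delta_{m-1}$, the remaining values are
\[
 b_i=\frac{(k-1)!\,(\tau_{i+k}-\tau_i)\,Vf_m(\tau_p)}{\prod_{i\leq l\leq i+k,\ l\neq p}(\tau_p-\tau_l)},\qquad p-k\leq i\leq p .
\]
They alternate in sign and have comparable moduli. For these $i$ we have $|c_i|\lesssim h^{-1/2}$, and $\sum c_ib_i=1$, so $|b_i|\gtrsim h^{1/2}$. By \eqref{eq:checker},
\[
 |c_i|=\sum_l|A_{il}|\,|b_l|\geq A_{ii}|b_i|\gtrsim h^{-1/2},\qquad p-k\leq i\leq p .
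\]
Now \eqref{eq:stab} gives the lower bound for all $J\subset[\tau_{p-2},\tau_{p+2}]$. For the other intervals, both assertions follow from Lemma \ref{lem:onesided}, because $f_m$ is orthogonal to the B-splines supported in $[0,\tau_{p-1}]$ or in $[\tau_{p+1},1]$.
\end{proof}

For $0<y<1$, let $\nu_m(y)$ be the number of zeros of $f_m$ in $(0,y]$, and let $\kappa_m(y)$ be the number of points of $\Delta_m$ in $(0,y]$. Part (3) below is a version of Kellogg's interlacing theorem \cite{Kellogg}.

\begin{lem}\label{lem:zeros}
Let $t_m$ lie in an inner window of $\Delta_m$.
\begin{enumerate}
\item If $f_m$ has no zero in $[y_1,y_2]$, then $|f_m|\geq\min(|f_m(y_1)|,|f_m(y_2)|)$ there.
\item $0\leq\nu_m(y)-\kappa_m(y)\leq k-1$.
\item If $t_{m+1}$ also lies in an inner window of $\Delta_{m+1}$, then $\nu_m(y)\leq\nu_{m+1}(y)\leq\nu_m(y)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim\cS_{m-1}=m+k-2$. The function $Vf_m$ has $k$-fold zeros at $0$ and $1$, and it vanishes at the $m-2$ interior points of $\Delta_{m-1}$. Since $f_m$ vanishes on no interval, Rolle's theorem gives $d$ sign changes of $f_m$ in $(0,1)$. As $f_m$ has at most $d$ zeros, these are all of them.

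The derivative $f_m'$ has at most $d-1$ sign changes. So it has exactly one between any two consecutive zeros of $f_m$, and no others. This proves (1).

There are at most $\kappa_m(y)+k-1$ sign changes of $f_m$ in $(0,y]$, and at most $(m-1-\kappa_m(y))+k-1$ in $(y,1)$. Their total is $d$, which proves (2).

For (3), extend all splines by zero and convolve them with a Gaussian of variance $\sigma$. The number of real zeros of such a convolution, counted with multiplicity, is at most the number of sign changes of the spline \cite[Chapter 5]{Karlin}. So each $\cS_n$ becomes an extended Chebyshev space of the same dimension. Orthonormalizing the smoothed functions $f_n$ on $[0,1]$, we obtain functions $\varphi_n$ that tend to $f_n$ locally uniformly on $(0,1)$ as $\sigma\to0$.

A non-trivial combination of $\varphi_m$ and $\varphi_{m+1}$ is orthogonal to a Chebyshev space of dimension $d$, so it has at least $d$ sign changes in $(0,1)$. It has at most $d+1$ zeros counted with multiplicity, and hence no multiple zero in $(0,1)$. Thus the Wronskian of $\varphi_m$ and $\varphi_{m+1}$ does not vanish there, and the $d$ zeros of $\varphi_m$ separate the $d+1$ zeros of $\varphi_{m+1}$. These zeros converge to the sign changes of $f_m$ and $f_{m+1}$. The latter therefore interlace weakly, which is (3).
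\end{proof}

\subsection{Runs of indices}\label{sub:runs}
A \emph{run starting at $n$} is a set of indices $\{n+1,\dots,n+2k\}$ contained in some block $(2^j,2^{j+1}]$. The corresponding knots split $2k$ consecutive intervals of $\Delta_n$. The following lemma applies to any series \eqref{eq:series}.

\begin{lem}\label{lem:run}
Let $\Omega=[r,b]$ be a window of $\Delta_n$ containing the intervals split by the run starting at $n$. Suppose that $|a_m|\leq Bh^{1/2}$ for all $m$ in the run, and that $|F-p|\leq Bh^k$ on $\cT\cap\Omega$ for a polynomial $p$ of degree $<k$. Then
\begin{equation}\label{eq:run}
 |G_n-p|\lesssim Bh^k\qquad\text{on }\Omega .
\end{equation}
If $[l,r]$ is an interval of $\Delta_n$, then for some number $c$
\begin{equation}\label{eq:next}
 G_n(y)=p(y)+c(r-y)^{2k-1}+O(Bh^k),\qquad y\in[l,r],
\end{equation}
where the error term is a polynomial of degree $<2k$. If also $|g_n(y_0)|\lesssim B$ at a point $y_0\in[l,r]$ with $r-y_0\gtrsim h$, then \eqref{eq:run} extends to $[l,r]$. The symmetric statements hold at the right end of $\Omega$.
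\end{lem}

\begin{proof}
By \eqref{eq:Vw}, $|G_{n+2k}-G_n|\lesssim Bh^k$ on $\Omega$. Hence $W=G_n-p$ is $O(Bh^k)$ at all points of $\Delta_{n+2k}\cap\Omega$. Let $Q$ be the union of the $2k$ split intervals. It contains $4k+1$ of these points, and $W|_Q$ is a spline of order $2k$ with $2k-1$ interior knots.

A spline of this kind that vanishes at all $4k+1$ points is zero. Indeed, it has more than $4k-2$ zeros, so it vanishes on a knot interval. On an adjacent knot interval it then has the form $c(y-\tau)^{2k-1}$, where $\tau$ is the common endpoint. It vanishes at the other endpoint, so $c=0$, and we continue in this way.

After rescaling $Q$ to $[0,1]$, the possible configurations of the $4k+1$ points lie in a compact set of strictly increasing tuples. Consequently $|W|\lesssim Bh^k$ on $Q$.

On an interval adjacent to one where this bound is known, $W$ is the sum of a polynomial of size $O(Bh^k)$ and a term $c(y-\tau)^{2k-1}$. This is \eqref{eq:next}. Inside $\Omega$, the value of $W$ at the next knot gives $|c|\lesssim Bh^{1-k}$, and \eqref{eq:run} follows by induction. On $[l,r]$, the same bound for $c$ follows by differentiating \eqref{eq:next} $k$ times at $y_0$.
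\end{proof}

Fix $x$, write $h_i=|I_i(x)|$ for the rest of this section, and suppose that $\Omega_i(x)$ is an inner window. Let $H_i^+$ be the set of indices $m\in(2^i,2^{i+1}]$ for which $t_m$ lies in the second, third, \dots, $(4k^2+1)$st interval of $D_i$ to the right of $I_i(x)$. Define $H_i^-$ in the same way to the left.

\begin{lem}\label{lem:good}
There are $c_0,\theta>0$, depending only on $k$ and $\gamma$, with the following property. Call $H_i^\pm$ \emph{good} if it contains a run on which $|f_m(x)|\geq c_0h_i^{-1/2}$. Then:
\begin{enumerate}
\item if $\dist(x,D_i)<\theta h_i$, both $H_i^+$ and $H_i^-$ are good;
\item at least one of $H_i^+$ and $H_{i+1}^-$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=h_i$ and $Y=(x-\eta h,x+\eta h]$, where $0<\eta<1/\gamma$ will be fixed below. The implied constants in this proof do not depend on $\eta$.

Let $H=H_i^\pm$, and let $y$ be an endpoint of $Y$. All knots $t_m$ with $m\in H$ lie on one side of $Y$. By Lemma \ref{lem:zeros}(3), the difference $\nu_m(y)-\kappa_m(y)$ is therefore monotone in $m\in H$. By Lemma \ref{lem:zeros}(2), it changes at most $k-1$ times. The number of knots in $Y$ stays constant, so the number of zeros of $f_m$ in $Y$ changes at most $2k-2$ times. Since $H$ has $4k^2$ elements, this number is constant on some run in $H$.

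Suppose that it is zero. By Lemma \ref{lem:size}, each half of $Y$ contains a point where $|f_m|\geq c(\eta)h^{-1/2}$. By Lemma \ref{lem:zeros}(1), the same bound holds at $x$. We put $c_0=c(\eta)$, so that $H$ is good in this case. Thus, if $H$ is not good, it contains a run on which $f_m$ has a zero in $Y$. By Markov's inequality,
\[
 |f_m(x)|\lesssim\eta h^{-1/2}\qquad\text{on this run.}
\]

We now apply Lemma \ref{lem:run} to the series $\sum_m f_m(x)f_m$, with $B\simeq\eta/h$. Its partial sums are $K_n(x,\cdot)$, and its Riemann function is $(t-x)_+^{k-1}/(k-1)!$.

Suppose that $H_i^+$ is not good, and let the run start at $n$. Then $[l,r]=I_{i+1}(x)$ is an interval of $\Delta_n$, and \eqref{eq:next} holds with $p(y)=(y-x)^{k-1}/(k-1)!$. The equation $G_n(l)=0$ determines $c$. Differentiating $k$ times, we obtain, with $\beta=(2k-1)!/((k-1)!)^2$,
\begin{equation}\label{eq:Kright}
 K_n(x,y)=\beta\,\frac{(x-l)^{k-1}(r-y)^{k-1}}{(r-l)^{2k-1}}+O(\eta/h),\qquad y\in[l,r].
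\end{equation}
Similarly, if $H_i^-$ is not good and the run starts at $n'$, then for $[l,r]=I_i(x)$
\begin{equation}\label{eq:Kleft}
 K_{n'}(x,y)=\beta\,\frac{(r-x)^{k-1}(y-l)^{k-1}}{(r-l)^{2k-1}}+O(\eta/h),\qquad y\in[l,r].
\end{equation}
Put $y=x$ and compare with \eqref{eq:diag}. For small $\eta$, either formula implies
\begin{equation}\label{eq:inside}
 \min(x-l,\,r-x)\geq\theta h ,
\end{equation}
where $\theta>0$ does not depend on $\eta$. This proves (1).

Suppose that neither $H_i^+$ nor $H_{i+1}^-$ is good. Then \eqref{eq:Kright} and \eqref{eq:Kleft} hold on the same interval $[l,r]=I_{i+1}(x)$, with $n<n'$. Their main terms coincide at $y=x$. Hence
\[
 \|K_{n'}(x,\cdot)-K_n(x,\cdot)\|_2^2=K_{n'}(x,x)-K_n(x,x)\lesssim\eta/h .
\]
The difference of the two kernels is a polynomial on $[l,r]$, so it is $O(\sqrt\eta/h)$ there. At $y=r$, this gives $(r-x)^{k-1}\lesssim\sqrt\eta\,h^{k-1}$. For sufficiently small $\eta$, this contradicts \eqref{eq:inside}. We fix such an $\eta$, and (2) follows.
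\end{proof}

\subsection{Proof of Theorem \ref{thm:cluster}}\label{sub:proof}
We decrease $\theta$ so that every interval of $D_{i+1}$ that meets $I_i(x)$ has length at least $4\theta h_i$. Choose $L_0$ with $(\gamma/(1+\gamma))^{L_0}\leq\theta/2$, and put
\[
 L=kL_0+1,\qquad \varepsilon=\tfrac12\theta(1+\gamma)^{-L}.
\]
For $j\leq i<j+L$, we then have $h_i\simeq h$, $\Omega_i(x)\subset\Omega$ and $x_+-x_-\leq\theta h_i/2$. Since $|a_mf_m(x)|\leq2B$, every good set $H_i^\pm$ contains a run on which $|a_m|\lesssim Bh^{1/2}$. We distinguish two cases.

\smallskip
\emph{Case 1: for some $j\leq i<j+L$, an endpoint $\tau$ of $I_i(x)$ satisfies $|x-\tau|<\theta h_i$.}
Both $H_i^+$ and $H_i^-$ are good. Let their runs start at $n_+$ and $n_-$, and write $\Omega_i(x)=[a,b]$. We claim that
\begin{equation}\label{eq:twosides}
 |G_{n_-}-p_-|\lesssim Bh^k\ \text{ on }[a,\tau],\qquad |G_{n_+}-p_+|\lesssim Bh^k\ \text{ on }[\tau,b].
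\end{equation}
If $x_+<\tau$, the second estimate is \eqref{eq:run} for the window $[\tau,b]$. Otherwise, let $r$ be the successor of $\tau$ in $\Delta_{n_+}$. Then $x_+\in[\tau,r]$ and $r-x_+\geq2\theta h_i$, and we apply Lemma \ref{lem:run} to $[r,b]$ with $y_0=x_+$. The first estimate is obtained in the same way from $x_-$.

Define $n_0$ by $\Delta_{n_0}=D_i\cup(D_{i+1}\cap[0,\tau])$, so that $n_-\leq n_0\leq n_+$. First let $w=g_{n_0}-g_{n_-}$. The knots $t_m$ with $n_-<m\leq n_0$ lie in $[a,\tau]$ and to the left of $x_-$. Therefore
\[
 Vw(t_m)=F(t_m)-G_{n_-}(t_m)=O(Bh^k).
\]
The jumps of $w^{(k-1)}$ at these knots are $O(h^{1/2-k}\|w\|_2)$, so \eqref{eq:energy} gives $\|w\|_2\lesssim Bh^{1/2}$.

Next let $w=g_{n_+}-g_{n_0}$. The knots $t_m$ with $n_0<m\leq n_+$ lie in $(\tau,b)$. At these knots, $w^{(k-1)}$ has the same jumps as $g_{n_+}^{(k-1)}$, and they are $O(Bh^{1-k})$ by \eqref{eq:twosides}. Hence \eqref{eq:energy} and \eqref{eq:Vw} again give $\|w\|_2\lesssim Bh^{1/2}$.

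By \eqref{eq:Vw}, both estimates in \eqref{eq:twosides} thus hold for the single function $G_{n_0}$. This function is of class $C^{k-1}$. Markov's inequality on both sides of $\tau$ yields
\[
 |(p_+-p_-)^{(s)}(\tau)|\lesssim Bh^{k-s},\qquad 0\leq s<k .
\]
So $|p_+-p_-|\lesssim Bh^k$ on $\Omega$. We also get $F(\tau)=G_{n_0}(\tau)=p_-(\tau)+O(Bh^k)$.

\smallskip
\emph{Case 2: $\dist(x,D_i)\geq\theta h_i$ for all $j\leq i<j+L$.}
Let $j<i<j+L$ and $I_i(x)=[l,r]$. Both points $x_\pm$ lie in $[l,r]$, at distance at least $\theta h_i/2$ from $l$ and $r$. By Lemma \ref{lem:good}(2), one of $H_{i-1}^+$ and $H_i^-$ is good.

If $H_{i-1}^+$ is good and its run starts at $n$, then Lemma \ref{lem:run} with $y_0=x_+$ gives $|G_n-p_+|\lesssim Bh^k$ on $[l,r]$. Since $G_n(l)=F(l)$, it follows that $|(p_+-p_-)(l)|\lesssim Bh^k$. If $H_i^-$ is good, we get this bound at $r$ instead. In both cases there is a point $z_i$ with
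\[
 \theta h_i\leq|z_i-x|\leq h_i,\qquad |(p_+-p_-)(z_i)|\lesssim Bh^k .
\]
The $k$ points $z_i$ with $i=j+L_0,j+2L_0,\dots,j+kL_0$ have mutual distances $\gtrsim h$. By Lagrange interpolation, $|p_+-p_-|\lesssim Bh^k$ on $\Omega$.

\smallskip
This proves the first assertion. The second follows from it at all points of $D_j\cap\Omega$ outside $[x_-,x_+]$. A point of $D_j$ in $[x_-,x_+]$ is covered by Case 1 with $i=j$. \qed

\section{From isolated clusters to the general case}\label{sec:general}

The main step towards Theorem \ref{thm:main} is the following result. It turns a bound for the partial sums on an arbitrary closed set into a bound for $\Lambda$.

\begin{thm}\label{thm:local}
Let $U\subset(0,1)$ be an open interval, let $E\subset U$ be relatively closed, and let $f\in L^1$. Suppose that $\Lambda=f$ on $U\setminus E$ and that $|g_n|\leq B_0$ on $E$ for all $n$. Let $M$ be a normalized B-spline of $D_j$, and let $\Omega$ be its support enlarged by one interval of $D_j$ on each side. If $\Omega$ is an inner window contained in $U$, then
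\[
 |\Lambda(M)|\lesssim B:=B_0+\frac1{|\Omega|}\int_\Omega|f| .
\]
\end{thm}

\begin{proof}
We first choose some parameters, all depending only on $k$ and $\gamma$. Take $L_1$ so that, for every interval $I$ of $D_j$, each open subinterval of length $|I|/(2k)$ contains $k(k+1)$ consecutive intervals of $D_{j+L_1}$. Put $N=(k-1)(k+2)2^{L_1}$, and take $\rho_0$ so that all intervals of $D_j$ in $\Omega$ are longer than $\rho_0h$. Given $\rho_s$, choose first $\ell_s$ and then $0<\rho_{s+1}<\rho_s$ so that, for all $x\in\Omega$,
\begin{equation}\label{eq:rho}
 |\Omega_{j+\ell_s}(x)|<\rho_sh,\qquad 3N\rho_{s+1}h\leq\varepsilon|I_{j+\ell_s}(x)| .
\end{equation}
Here $\varepsilon$ is the number from Theorem \ref{thm:cluster}. Finally, put $\delta=\rho_N$.

\smallskip
\emph{Case 1: some interval $J\subset\Omega$ of $D_{j+L_1}$ contains $k$ points of $E$ with mutual distances at least $\delta h$.}
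By Lagrange interpolation, $|g_n|\lesssim B$ on $J$ for all $n\leq2^{j+L_1}$. We claim that
\begin{equation}\label{eq:diff}
 |g_{2^{j+L_1}}-g_{2^j}|\lesssim B\qquad\text{on }\Omega .
\end{equation}
For $j\leq i<j+L_1$, divide the indices $m\in(2^i,2^{i+1}]$ into three consecutive groups, according to whether $t_m$ lies to the left of $\Omega$, in $\Omega$, or to the right of $\Omega$. The sum of $a_mf_m$ over an outer group is a difference of two partial sums, so it is $O(B)$ on $J$. By Lemma \ref{lem:onesided}, it is $O(B)$ on $\Omega$. The middle group has boundedly many terms. Each is $O(B)$ on $J$, and hence on $\Omega$ by Lemma \ref{lem:size}. This proves \eqref{eq:diff}.

Let $I\subset\supp M$ be an interval of $D_j$. If $I$ contains $k$ points of $E$ with mutual distances at least $|I|/(4k)$, then $|g_{2^j}|\lesssim B$ on $I$.

Otherwise, $E\cap I$ is covered by $k-1$ intervals of length $|I|/(2k)$, so $I\setminus E$ contains an open interval of length $|I|/(2k)$. This interval contains the supports of $k$ normalized B-splines $M'$ of $D_{j+L_1}$, with mutual distances $\gtrsim h$. For each of them, $\langle g_{2^{j+L_1}},M'\rangle=\langle f,M'\rangle=O(B)$. By \eqref{eq:diff}, also $\langle g_{2^j},M'\rangle=O(B)$. So the polynomial $g_{2^j}|_I$ is $O(B)$ at a point of each of the $k$ supports, and again $|g_{2^j}|\lesssim B$ on $I$.

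It follows that $|\Lambda(M)|=|\langle g_{2^j},M\rangle|\lesssim B$.

\smallskip
\emph{Case 2: there is no such interval $J$.}
Then $E\cap\Omega$ is covered by at most $N$ closed intervals of length $2\delta h$. Their union has at most $N-1$ bounded gaps. So, for some $0\leq s<N$, no gap has length in $[\rho_{s+1}h,\rho_sh)$. Closing the shorter gaps, we divide $E\cap\Omega$ into compact clusters of diameter at most $3N\rho_{s+1}h$, with mutual distances at least $\rho_sh$.

Put $i=j+\ell_s$. The function $M$ is a convex combination of normalized B-splines $M'$ of $D_i$ supported in $\supp M$. It suffices to show that $|\Lambda(M')|\lesssim B$ for each of them. If $\supp M'$ does not meet $E$, then $\Lambda(M')=\langle f,M'\rangle=O(B)$.

Otherwise $\supp M'$ meets a cluster, with extreme points $x_-\leq x_+$. By \eqref{eq:rho}, we have $x_+-x_-\leq\varepsilon|I_i(x_-)|$ and
\[
 \supp M'\subset\Omega_i(x_-)\subset\Omega,
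\]
and $\Omega_i(x_-)$ contains no point of $E$ outside this cluster. By \eqref{eq:gap} and the remark following it, the hypotheses of Theorem \ref{thm:cluster} hold at level $i$, with a constant multiple of $B$. So $F$ differs from a polynomial of degree $<k$ by $O(Bh^k)$ at the knots of $M'$. Now \eqref{eq:peano} gives $|\Lambda(M')|\lesssim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp}, $h_n(x)g_n(x)\to0$ at every $x\in[0,1]$. Let $O$ be the largest open subset of $(0,1)$ on which $\Lambda=f$, and put $E=(0,1)\setminus O$.

\smallskip
\emph{Step 1: $E$ has no isolated points.}
Let $x$ be isolated in $E$. By \eqref{eq:gap}, $F-Vf$ agrees with polynomials $p_-$ and $p_+$ at the knots in a left and a right punctured neighbourhood of $x$. Let $\pi$ be the Taylor polynomial of $Vf$ of degree $k-1$ at $x$. For large $j$, we apply Theorem \ref{thm:cluster} with $x_\pm=x$, the polynomials $p_\pm+\pi$, and
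\[
 B\simeq\max_{2^j\leq n\leq2^{j+L}}|g_n(x)|+\frac1h\int_{\Omega_j(x)}|f|=o(1/h).
\]
We get $\sup_{\Omega_j(x)}|p_+-p_-|=o(h^{k-1})$ as $j\to\infty$, which forces $p_+=p_-$. If $x\in\cT$, the second assertion of Theorem \ref{thm:cluster} also gives $F(x)-Vf(x)=p_-(x)$. So \eqref{eq:gap} holds in a neighbourhood of $x$, contrary to $x\in E$.

\smallskip
\emph{Step 2: $E$ is empty.}
Suppose not. The set $E$ is locally compact and has no isolated points. It is covered by the countable set $Z$ and the relatively closed sets $\{x\in E:\sup_n|g_n(x)|\leq B_0\}$, $B_0\in\mathbb N$. By Baire's theorem, there are $B_0\geq1$ and an open interval $U\subset(0,1)$ meeting $E$ such that $|g_n|\leq B_0$ on $E\cap U$ for all $n$.

Let $s\in\cS$ with $\supp s\subset U$, and expand $s=\sum c_iN_i$ into B-splines of $D_j$. For large $j$, Theorem \ref{thm:local} gives
\[
 |\Lambda(s)|\lesssim\sum_i|c_i|\int_{\Omega^{i}}(B_0+|f|),
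\]
where $\Omega^i$ is the enlarged support of $N_i$. These windows have bounded overlap. Using \eqref{eq:stab} and the uniform continuity of $s$, and letting $j\to\infty$, we obtain $|\Lambda(s)|\lesssim\int|s|(B_0+|f|)$. By the Hahn--Banach theorem, $\Lambda=\varphi$ on $U$ for some $\varphi\in L^1$.

We show that $\varphi=f$ almost everywhere on $U$. Let $M_j^x$ be the normalized B-spline of $D_j$ whose support $Q_j(x)$ begins with $I_j(x)$. The functions $u_j=\min(1,|g_{2^j}-f|)$ tend to $0$ in $L^1$. The mean of $u_j$ over $Q_j(x)$, as a function of $x$, has $L^1$-norm $O(\|u_j\|_1)$. So, along a subsequence, it tends to $0$ for almost every $x$.

Let $x\in U$ be such a point that is also a Lebesgue point of $f$ and $\varphi$. Along the subsequence, the mean of $\min(1,|g_{2^j}-f(x)|)$ over $Q_j(x)$ tends to $0$. The set $Q_j(x)$ consists of $k$ comparable intervals, on each of which $g_{2^j}$ is a polynomial. Remez' inequality therefore gives $\sup_{Q_j(x)}|g_{2^j}-f(x)|\to0$, and
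\[
 f(x)=\lim\,\langle g_{2^j},M_j^x\rangle=\lim\,\langle\varphi,M_j^x\rangle=\varphi(x).
\]
Thus $U\subset O$, which is a contradiction.

\smallskip
\emph{Step 3: the endpoints.}
A spline whose derivatives of order $<k$ vanish at $0$ and $1$ is supported in $(0,1)$. By Step 2, there are therefore numbers $\alpha_r,\beta_r$ with
\[
 \Lambda(s)-\langle f,s\rangle=\sum_{r<k}\big(\alpha_rs^{(r)}(0)+\beta_rs^{(r)}(1)\big),\qquad s\in\cS .
\]
We insert $s=K_n(0,\cdot)$ and multiply by $h=h_n(0)$. We have $h\Lambda(s)=hg_n(0)\to0$. By \eqref{eq:kernel} and dominated convergence, $h\langle f,s\rangle\to0$. Since $h_n(1)\gtrsim n^{-C}$ for some $C$, estimate \eqref{eq:kernel} and Markov's inequality also give $s^{(r)}(1)\to0$. Hence
\begin{equation}\label{eq:end}
 h\sum_{r<k}\alpha_rs^{(r)}(0)\to0 .
\end{equation}

The upper bound $|s^{(r)}(0)|\lesssim h^{-1-r}$ follows from \eqref{eq:kernel}. For a lower bound, we use the sign pattern of the boundary kernel, as in \cite[Section 3.3]{KP}. By \eqref{eq:checker}, the B-spline coefficients $A_{0i}$ of $s$ alternate in sign, and $A_{00}\gtrsim1/h$. The differentiation formula for B-spline series preserves this alternation. It also multiplies the modulus of the first coefficient by at least $1/h$. Thus $|s^{(r)}(0)|\simeq h^{-1-r}$ for $r<k$.

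Considering the largest $r$ with $\alpha_r\neq0$, we see that \eqref{eq:end} is possible only if all $\alpha_r$ vanish. By the same argument at $1$, all $\beta_r$ vanish. So $a_n=\Lambda(f_n)=\langle f,f_n\rangle$ for all $n$.
\end{proof}

We deduce Corollary \ref{cor:multi} by passing from rectangular to iterated convergence. This approach is due to Tetunashvili \cite{Tet} for trigonometric series; for Franklin series, see \cite{GA}.

\begin{proof}[Proof of Corollary \ref{cor:multi}]
We use induction on $d$, the case $d=1$ being Theorem \ref{thm:main}. For $x\in[0,1]^{d-1}$ and $y\in[0,1]$, write
\[
 g_{\mathbf m,n}(x,y)=\sum_{\nu\leq n}b_{\mathbf m,\nu}(x)f_\nu(y).
\]
Here $b_{\mathbf m,\nu}$ are the rectangular partial sums of the $(d-1)$-fold series obtained by fixing the last index $\nu$.

Fix $x$. The real families $(u_{\mathbf m})$ with $\limsup_{\min\mathbf m\to\infty}|u_{\mathbf m}|<\infty$ form a linear subspace $X$ of the space of all real families. Let $\lambda$ be any linear functional on the latter space that vanishes on $X$. For each $y$, the partial sums $\lambda(g_{\cdot,n}(x,y))$ of the series $\sum_\nu\lambda(b_{\cdot,\nu}(x))f_\nu(y)$ vanish for all large $n$. By Theorem \ref{thm:main}, all its coefficients vanish. Since $\lambda$ was arbitrary, $b_{\cdot,\nu}(x)\in X$ for all $\nu$ and all $x$.

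For almost every $x$, the function $f(x,\cdot)$ is integrable and $g_{\mathbf m,n}(x,y)\to f(x,y)$ for almost every $y$. Fix such an $x$. Every sequence of indices $\mathbf m$ with $\min\mathbf m\to\infty$ has a subsequence along which $b_{\mathbf m,\nu}(x)$ converges for each $\nu$, say to $b_\nu$. The series $\sum b_\nu f_\nu(y)$ has bounded partial sums at every $y$, and it converges to $f(x,y)$ for almost every $y$. By Theorem \ref{thm:main}, $b_\nu=\int f(x,y)f_\nu(y)\dif y$.

This limit does not depend on the subsequence. So, for almost every $x$, the sums $b_{\mathbf m,\nu}(x)$ converge to this integrable function of $x$. The induction hypothesis completes the proof.
\end{proof}

\section{Irregular knots}\label{sec:irregular}

Here we use \eqref{eq:stab} and \eqref{eq:kernel}, which hold for arbitrary knots. The implied constants depend only on $k$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
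Let $r_i=\frac12(i+1)^{-1/4}$ for $i\geq0$. We choose the knots so that the interval containing $1/2$ is
\[
 [\tfrac12-r_i,\tfrac12+r_i]\ \text{ in }D_{2i},\qquad [\tfrac12-r_{i+1},\tfrac12+r_i]\ \text{ in }D_{2i+1}.
\]
All other intervals are bisected at each step. The piece cut from the central interval at level $j$ has length $O((j+1)^{-5/4})$.

Let $2^j\leq n<2^{j+1}$ with $j\geq1$, put $\delta=j^{-5/4}$, and let $I$ be the interval of $\Delta_n$ containing $1/2$. Then $|I|\simeq j^{-1/4}$, and the midpoint of $I$ is within $O(\delta)$ of $1/2$. Every other interval of $\Delta_n$ has length
\[
 \lesssim\max_{i\leq j}\,(i+1)^{-5/4}2^{i-j}\lesssim\delta .
\]
In particular, the knots are dense, and $1/2$ is not a knot.

Put $a_n=f_n'(1/2)$, so that $g_n(x)=\partial_yK_n(x,1/2)$. The series is non-trivial, because $\Lambda(s)=s'(1/2)$ is not the zero functional.

Let $x\neq1/2$. At some level $j_0$, a whole interval of $D_{j_0}$ lies between $x$ and the central interval. For $j\geq j_0$, at least $2^{j-j_0}$ intervals of $\Delta_n$ then separate $x$ from $I$. By \eqref{eq:kernel} and Markov's inequality on $I$,
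\[
 |g_n(x)|\lesssim q^{2^{j-j_0}}|I|^{-2}\to0 .
\]

It remains to consider $x=1/2$. For a polynomial $p$ of degree $<k$, put
\[
 \|p\|_*=\min\{\|s\|_2:s\in\cS_n,\ s=p\text{ on }I\}.
\]
The restriction of $K_n$ to $I\times I$ is the reproducing kernel of the polynomials with respect to this Hilbert norm. One admissible $s$ is a combination of the $k$ B-splines whose supports contain $I$. By \eqref{eq:stab}, it is $O(\|p\|_{L^\infty(I)})$, and its support exceeds $I$ by a set of measure $O(\delta)$. Hence
\[
 \|p\|_{L^2(I)}^2\leq\|p\|_*^2\leq\big(1+O(\delta/|I|)\big)\|p\|_{L^2(I)}^2 .
\]
Let $e_0,\dots,e_{k-1}$ be the orthonormal Legendre polynomials on $I$. Their Gram matrix for $\|\cdot\|_*$, and hence also its inverse, differs from the identity by $O(\delta/|I|)$. Since $|e_l|\lesssim|I|^{-1/2}$ and $|e_l'|\lesssim|I|^{-3/2}$ on $I$, we get
\[
 g_n(\tfrac12)=\sum_{l<k}e_l(\tfrac12)e_l'(\tfrac12)+O(\delta|I|^{-3}).
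\]
The polynomial $\sum_l e_le_l'$ vanishes at the midpoint of $I$ by symmetry, and its derivative is $O(|I|^{-3})$ on $I$. Therefore $|g_n(1/2)|\lesssim\delta|I|^{-3}\simeq j^{-1/2}$, which tends to $0$.
\end{proof}

\end{document}
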